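\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bK}{\mathbb{K}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fat}[1]{\lVert #1 \rVert}
\newcommand{\thin}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{Cocycle Perturbations and Classifying Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

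\begin{abstract}
Gir\'on Pacheco, Izumi and Pennig proved that the Duskin and the monoidal classifying space of the crossed module $U(A) \to \Aut(A)$ of a unital separable $C^*$-algebra are both weakly equivalent to $\cB\Aut_0(A \otimes \bK)$. We give a short proof, valid without separability. It rests on the observation that cocycle perturbation is an action of a contractible simplicial group on the Duskin nerve. It uses neither Quillen's Theorem~A, nor fibrations, nor a comparison of the two classifying spaces. The same observation also shortens the proof of that comparison for general crossed modules.
\end{abstract}

\maketitle

\section*{Introduction}
A cocycle action of a discrete group $\Gamma$ on a unital $C^*$-algebra $A$ is given by automorphisms $\alpha_g$ and unitaries $u_{g,h}$ with
\begin{equation} \label{eqn:cocycle}
    \alpha_g\alpha_h = \Ad_{u_{g,h}}\alpha_{gh} \quad, \quad \alpha_g(u_{h,k})\,u_{g,hk} = u_{g,h}\,u_{gh,k}\ .
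\end{equation}
Any family of unitaries $(w_g)_{g \in \Gamma}$ perturbs it to the cocycle action
\begin{equation} \label{eqn:intro_pert}
    \alpha'_g = \Ad_{w_g}\alpha_g \quad, \quad u'_{g,h} = w_g\,\alpha_g(w_h)\,u_{g,h}\,w_{gh}^{-1}\ .
\end{equation}
Packer and Raeburn \cite{PR} showed that on $A^s = A \otimes \bK$ a cocycle action of a countable group can be perturbed to a genuine action. This action takes values in the group $\Aut_0(A^s)$ of automorphisms preserving the homotopy class of the projection $1 \otimes e$, where $e \in \bK$ has rank one. It therefore defines a class in $[B\Gamma, \cB\Aut_0(A^s)]$. For strongly self-absorbing $A$ this homotopy set is a generalised cohomology group by work of Dadarlat and Pennig \cite{DP}. Building on results of Gabe and Szab\'o \cite{GS} and Meyer \cite{Meyer}, Izumi \cite{Izumi} proved that it classifies outer cocycle actions on strongly self-absorbing Kirchberg algebras when $\Gamma$ is amenable and has a finite classifying space.

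Gir\'on Pacheco, Izumi and Pennig \cite{GIP} described this invariant without stabilising. They view cocycle actions as cocycles with values in the topological crossed module $\cG_A = (U(A) \to \Aut(A))$. It has a Duskin classifying space $B^D\cG_A$, to which $B\Gamma$ maps under any cocycle, and a monoidal classifying space $B^\otimes\cG_A$. Their main theorem on these spaces \cite[Theorems 4.9 and 4.15]{GIP} provides weak homotopy equivalences
\begin{equation} \label{eqn:main}
    B^D\cG_A \simeq B^\otimes\cG_A \simeq \cB\Aut_0(A^s)
\end{equation}
for separable $A$. It motivated the recent construction of infinite loop space structures by Pennig and Tridimas \cite{PT}.

The only proof of \eqref{eqn:main} that we know of is the original one, which has two parts. The first adapts a theorem of Bullejos and Cegarra \cite{BC} to compare $B^D$ with $B^\otimes$. The second introduces the crossed module $\cG_A^0 = (UM(A^s) \to \Aut_0(A^s))$ and the morphisms
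\begin{equation} \label{eqn:zigzag}
    \cG_A \xrightarrow{\ \Phi\ } \cG_A^0 \xleftarrow{\ \iota\ } (1 \to \Aut_0(A^s))\ ,
\end{equation}
and applies a topological version of Quillen's Theorem~A to both. For this one has to analyse comma categories and to show that $\Aut(A) \times UM(A^s) \to \Aut_0(A^s)$ is a Hurewicz fibration.

In this paper we keep \eqref{eqn:zigzag}, but work directly with the Duskin nerve. Formula \eqref{eqn:intro_pert} perturbs a simplex of this nerve by an arbitrary labelling of its edges. Since the labels satisfy no relation, they form a contractible simplicial group, so perturbing a simplicial map does not change its homotopy class. Both morphisms are now easy to handle.
\begin{itemize}
    \item Every simplex is a perturbation of one with $u = 1$, uniquely so if the edges at the vertex $0$ are left alone. As $UM(A^s)$ is contractible, $\iota$ is a homotopy equivalence in each simplicial degree.
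    \item Every element of $\Aut_0(A^s)$ can be perturbed into $\Aut(A) \otimes \id_\bK$. If we ignore the topology, doing this to each edge is a deformation retraction from the nerve of $\cG_A^0$ onto that of $\cG_A$. To account for the topology it is enough to say the same for families of automorphisms parametrised by a simplex.
\end{itemize}
The same two properties of $\Phi$ and $\iota$ also settle the case of $B^\otimes$. We obtain \eqref{eqn:main} for every unital $C^*$-algebra in Theorem~\ref{thm:main}. The external input consists of the basic properties of geometric realisation listed in Section~\ref{sec:simplicial} and the fact that homotopic projections are equivalent. We then recover the group isomorphism of \cite[Theorem 4.19]{GIP}; this application relies on \cite{DP} and \cite{Izumi}, as it does in \cite{GIP}. The exact sequences for lifting obstructions in \cite[Section 3]{GIP} are independent of \eqref{eqn:main} and are not discussed here.

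Several ingredients have precedents. For discrete crossed modules, Proposition~\ref{prop:full} goes back to Moerdijk and Svensson \cite{MS} (see also \cite{Noohi}). Nerves of topological $2$-categories are compared under additional hypotheses in \cite[Lemma 5.8]{BBK}. Reducing from simplicial spaces to simplicial sets by singular simplices is a standard device, used for example in \cite[Section 2]{ERW}. The homotopy in Lemma~\ref{lem:pert} is an instance of the principle that transformations of pseudofunctors induce homotopies. It is a closed form of the kind of homotopy that is defined case by case in \cite[Lemma A.3]{GIP}, following \cite{BC}. The series of matrix units in Lemma~\ref{lem:stab} is a familiar one and appears in \cite[Lemma 4.10]{GIP}. What we contribute is the shorter route through these ideas.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:stab} contains the operator algebraic part of the argument. In Section~\ref{sec:classifying} we study perturbations, prove \eqref{eqn:main} and treat strongly self-absorbing algebras. Appendix~\ref{appendix}, on which nothing else depends, proves $B^D\cG \simeq B^\otimes\cG$ in the generality of \cite[Theorem 4.9]{GIP}.

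\section{Preliminaries} \label{sec:prelim}
We work with compactly generated weak Hausdorff spaces. A topology that is not compactly generated is replaced by its compactly generated refinement, which has the same singular simplices. For the groups associated to a separable $C^*$-algebra this changes nothing, since they are metrisable.

A topological group $H$ is \emph{well-pointed} if $\{1\} \to H$ is a closed cofibration. Equivalently, there are a continuous function $f \colon H \to [0,1]$ with $f^{-1}(0) = \{1\}$ and a homotopy, fixing $1$, between $\id_H$ and a map that sends $f^{-1}[0,1)$ to $1$.

\subsection{Simplicial spaces and their realisations} \label{sec:simplicial}
We write $\fat{Y_\ast}$ for the fat and $\thin{Y_\ast}$ for the thin realisation of a simplicial space, and $N_\ast$ for the nerve of a category or group. The classifying space of a topological group $G$ is $\cB G = \fat{N_\ast G}$. For a discrete group $\Gamma$ we use the CW-complex $\cB\Gamma$ as our model of $B\Gamma$. Let $S_pX$ be the (discrete) set of continuous maps $\Delta^p \to X$. A \emph{simplicial homotopy} is a simplicial map $Y_\ast \times \Delta[1] \to Z_\ast$, where $\Delta[1]_n$ is the set of monotone maps $\epsilon \colon \{0, \dots, n\} \to \{0,1\}$. We use the following standard facts.
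\begin{enumerate}[(R1)]
    \item A simplicial map that is a weak equivalence in each degree induces a weak equivalence of fat realisations \cite[Theorem 2.2]{ERW}.
    \item The two iterated fat realisations of a bisimplicial space are naturally homeomorphic. The evaluation map $\fat{S_\ast X} \to X$ is a weak equivalence \cite[Section 1.2]{ERW}.
    \item Simplicially homotopic maps have homotopic fat realisations \cite[Section 1.3]{ERW}, \cite[Proposition 6.2]{May67}. This applies in particular to the nerves of two functors related by a continuous natural transformation.
    \item If $Y_\ast$ is \emph{good}, i.e.\ its degeneracies are closed cofibrations, then $\fat{Y_\ast} \to \thin{Y_\ast}$ is a homotopy equivalence \cite[Proposition A.1]{Segal}. Thin realisation preserves finite products \cite[Theorem 11.5]{May72}.
\end{enumerate}

\begin{lemma} \label{lem:singular}
    Let $f \colon Y_\ast \to Z_\ast$ be a map of simplicial spaces. If $\fat{S_pY_\ast} \to \fat{S_pZ_\ast}$ is a weak equivalence for each fixed $p$, then so is $\fat{f}$.
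\end{lemma}

\begin{proof}
    By (R1) and (R2) there is a natural weak equivalence
    \[
        \fat{\,p \mapsto \fat{S_pY_\ast}\,} \cong \fat{\,n \mapsto \fat{S_\ast Y_n}\,} \to \fat{Y_\ast}\ ,
    \]
    and $f$ induces a weak equivalence on the left hand side by (R1).
\end{proof}

\subsection{Crossed modules}
A \emph{topological crossed module} $\cG = (\partial \colon H \to G)$ is a homomorphism of topological groups with a continuous action of $G$ on $H$ by automorphisms, subject to
\[
    \partial(\alpha(u)) = \alpha\,\partial(u)\,\alpha^{-1} \quad, \quad \partial(u)(v) = uvu^{-1} \qquad (\alpha \in G,\ u,v \in H)\ .
\]
A morphism is a pair of continuous homomorphisms respecting $\partial$ and the action. For a subgroup $G' \subseteq G$ we call $(\partial^{-1}(G') \to G')$, with the subspace topologies, a \emph{full crossed submodule} of $\cG$.

\begin{definition}
    The \emph{Duskin nerve} $N^D_\ast\cG$ has as $n$-simplices the families $x = (\alpha,u)$ of elements $\alpha_{ij} \in G$ and $u_{ijk} \in H$, for $0 \leq i \leq j \leq k \leq n$, such that $\alpha_{ii} = 1$, $u_{iij} = u_{ijj} = 1$ and
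    \begin{equation} \label{eqn:simplex}
        \alpha_{ij}\alpha_{jk} = \partial(u_{ijk})\,\alpha_{ik} \quad, \quad \alpha_{ij}(u_{jkl})\,u_{ijl} = u_{ijk}\,u_{ikl}\ .
    \end{equation}
    The topology is inherited from the product, and monotone maps act by reindexing. We put $B^D\cG = \fat{N_\ast^D\cG}$. A simplex is \emph{strict} if all $u_{ijk}$ are $1$.
\end{definition}

The strict simplices form the simplicial subspace $N_\ast G = N^D_\ast(1 \to G)$.

\begin{definition}
    The groupoid $\cG_\otimes$ has object space $G$ and morphisms $(\alpha,v) \colon \alpha \to \partial(v)\alpha$ for $(\alpha,v) \in G \times H$, composed by multiplication in $H$. The product $(\alpha,v) \otimes (\beta,w) = (\alpha\beta, v\,\alpha(w))$ makes $N_\ast\cG_\otimes$ a simplicial group, and hence $\thin{N_\ast\cG_\otimes}$ a topological group. We put $B^\otimes\cG = \cB\thin{N_\ast\cG_\otimes}$.
\end{definition}

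Both constructions are functorial, and both give $\cB G$ when $H = 1$. Recording the source and the labels of a chain of morphisms identifies $N_m\cG_\otimes$ with $G \times H^m$. The degeneracies insert $1 \in H$, so $N_\ast\cG_\otimes$ is good if $H$ is well-pointed.

\begin{lemma} \label{lem:monoidal}
    Let $\cG' \to \cG$ be a morphism of crossed modules whose groups $H'$ and $H$ are well-pointed. If $\fat{N_\ast\cG'_\otimes} \to \fat{N_\ast\cG_\otimes}$ is a weak equivalence, then so is $B^\otimes\cG' \to B^\otimes\cG$.
\end{lemma}

\begin{proof}
    By (R4) the homomorphism $\thin{N_\ast\cG'_\otimes} \to \thin{N_\ast\cG_\otimes}$ is a weak equivalence. Apply (R1) to its nerve.
\end{proof}

\section{The crossed module of the stabilisation} \label{sec:stab}
Let $A$ be a unital $C^*$-algebra and $A^s = A \otimes \bK$. We write $e_{ij}$, for $i,j \geq 1$, for the standard matrix units of $1 \otimes \bK \subseteq A^s$. Thus $\Aut_0(A^s)$ is the group of all $\beta \in \Aut(A^s)$ for which $\beta(e_{11})$ and $e_{11}$ are homotopic projections. Automorphism groups carry the point-norm topology, $U(A)$ the norm topology, and the unitary group $UM(A^s)$ of the multiplier algebra the strict topology. The following facts are well known; the contraction is that of Dixmier and Douady \cite{DD}.

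\begin{lemma} \label{lem:unitary}
    The group $UM(A^s)$ is contractible, both $UM(A^s)$ and $U(A)$ are well-pointed, and
    \[
        \cG_A = (\Ad \colon U(A) \to \Aut(A)) \quad, \quad \cG_A^0 = (\Ad \colon UM(A^s) \to \Aut_0(A^s))
    \]
    are topological crossed modules.
\end{lemma}

\begin{proof}
    Represent $\bK$ on $L^2[0,1]$. For $0 < t \leq 1$ let $V_t$ be the isometry that rescales $L^2[0,1]$ onto $L^2[0,t]$, viewed as a multiplier of $A^s$. It is strictly continuous in $t$, and $\fat{V_t^*b} \to 0$ as $t \to 0$ for $b \in A^s$. Hence $h_t(w) = 1 + V_t(w-1)V_t^*$, with $h_0(w) = 1$, is a contraction of $UM(A^s)$ that fixes $1$. Together with $f(w) = \sum_i 2^{-i-1}\fat{(w-1)e_{ii}}$ it shows well-pointedness. For $U(A)$ take $f(u) = \min(1,\fat{u-1})$ and apply functional calculus to a based homotopy of $\bT$ that collapses the arc $\thin{z-1} \leq 1$ to $1$.

    For any $C^*$-algebra $B$, evaluation $\Aut(B) \times B \to B$, inversion in $\Aut(B)$, and left and right multiplication $UM(B) \times B \to B$ are continuous, because both groups act isometrically. So $\Ad$ is continuous, and so is the action, by
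    \[
        \beta(w)b = \beta(w\,\beta^{-1}(b)) \quad, \quad b\,\beta(w) = \beta(\beta^{-1}(b)\,w)\ .
    \]
    Since $UM(A^s)$ is path connected, $\Ad$ maps it into $\Aut_0(A^s)$. The algebraic axioms are clear.
\end{proof}

Let $\Phi \colon \cG_A \to \cG_A^0$ be the morphism given by $u \mapsto u \otimes 1$ and $\alpha \mapsto \alpha \otimes \id_\bK$, and let $\iota \colon (1 \to \Aut_0(A^s)) \to \cG_A^0$ be the inclusion.

\begin{lemma} \label{lem:stab}
    The morphism $\Phi$ identifies $\cG_A$ with a full crossed submodule of $\cG_A^0$. For every continuous map $\beta \colon \Delta^p \to \Aut_0(A^s)$ there is a continuous map $w \colon \Delta^p \to UM(A^s)$ with $\Ad_{w_t}\beta_t \in \Aut(A) \otimes \id_\bK$ for all $t \in \Delta^p$.
\end{lemma}

\begin{proof}
    Both components of $\Phi$ are embeddings, since $u$ and $\alpha$ can be read off continuously from the corner $e_{11}A^se_{11} \cong A$. This corner and the $e_{ij}$ generate $A^s$, so an automorphism lies in $\Aut(A) \otimes \id_\bK$ if and only if it fixes every $e_{ij}$. For $\Ad_w$ this means that $w$ commutes with every $e_{ij}$, that is, $w \in U(A) \otimes 1$. This proves the first claim.

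    As $\Delta^p$ is contractible, the projection $t \mapsto \beta_t(e_{11})$ in $C(\Delta^p, A^s)$ is homotopic to a constant one, and hence to $e_{11}$. Homotopic projections are Murray--von Neumann equivalent \cite[Proposition 2.2.7]{RLL}, so there is $v \in C(\Delta^p,A^s)$ with $v_t^*v_t = \beta_t(e_{11})$ and $v_tv_t^* = e_{11}$. Put
    \[
        w_t = \sum_{i \geq 1} e_{i1}\,v_t\,\beta_t(e_{1i})\ .
    \]
    The $i$th term is a partial isometry with source $\beta_t(e_{ii})$ and range $e_{ii}$. Each of these two families of projections is orthogonal with strict sum $1$. So the series converges strictly to a unitary, and
    \[
        w_t\,\beta_t(e_{ij})\,w_t^* = e_{i1}\,v_t\,\beta_t(e_{11})\,v_t^*\,e_{1j} = e_{ij}\ .
    \]
    It remains to check continuity. Each $e_{ii}w_t = e_{i1}v_t\beta_t(e_{1i})$ is norm continuous in $t$, and hence so are $bw_t$ and $w_t^*b$ for all $b \in A^s$. So is $w_tb$, because $\fat{(w_t - w_s)b} = \fat{(w_s^* - w_t^*)w_sb}$.
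\end{proof}

\section{Classifying spaces} \label{sec:classifying}
\subsection{Perturbations of the Duskin nerve}
Fix a topological crossed module $\cG = (\partial \colon H \to G)$. Let $W_n$ be the group of all families $w = (w_{ij})_{0 \leq i \leq j \leq n}$ in $H$ with $w_{ii} = 1$, under pointwise multiplication. Reindexing makes $W_\ast$ a simplicial topological group. For $w \in W_n$ and $x = (\alpha,u) \in N_n^D\cG$ define $w \cdot x = (\alpha',u')$ by
\begin{equation} \label{eqn:pert}
    \alpha'_{ij} = \partial(w_{ij})\,\alpha_{ij} \quad, \quad u'_{ijk} = w_{ij}\,\alpha_{ij}(w_{jk})\,u_{ijk}\,w_{ik}^{-1}\ .
\end{equation}

\begin{lemma} \label{lem:pert}
    Formula \eqref{eqn:pert} defines a continuous simplicial action of $W_\ast$ on $N^D_\ast\cG$, and the identity of $W_\ast$ is simplicially homotopic to the constant map $1$. Consequently, for simplicial maps $f \colon Y_\ast \to N_\ast^D\cG$ and $c \colon Y_\ast \to W_\ast$, the map $y \mapsto c(y) \cdot f(y)$ is simplicially homotopic to $f$.
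\end{lemma}

\begin{proof}
    The first claim is the usual calculation for cocycle actions. The normalisation conditions are clearly preserved, and
    \[
        \alpha'_{ij}\alpha'_{jk} = \partial\big(w_{ij}\,\alpha_{ij}(w_{jk})\,u_{ijk}\big)\,\alpha_{ik} = \partial(u'_{ijk})\,\alpha'_{ik}\ .
    \]
    For $h \in H$ we have $\alpha'_{ij}(h)\,w_{ij} = w_{ij}\,\alpha_{ij}(h)$ and $u_{ijk}\,\alpha_{ik}(h) = \alpha_{ij}\alpha_{jk}(h)\,u_{ijk}$. With $z = w_{ij}\,\alpha_{ij}(w_{jk})\,\alpha_{ij}\alpha_{jk}(w_{kl})$ these two identities give, respectively,
    \[
        \alpha'_{ij}(u'_{jkl})\,u'_{ijl} = z\,\alpha_{ij}(u_{jkl})\,u_{ijl}\,w_{il}^{-1} \quad, \quad u'_{ijk}\,u'_{ikl} = z\,u_{ijk}\,u_{ikl}\,w_{il}^{-1}\ .
    \]
    So $w \cdot x$ satisfies \eqref{eqn:simplex}. The first identity also gives $v \cdot (w \cdot x) = (vw) \cdot x$. Continuity and compatibility with reindexing are evident.

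    For the contraction, send $(w,\epsilon) \in W_n \times \Delta[1]_n$ to the family of powers
    \[
        \big(w_{ij}^{\,\epsilon(i)}\big)_{i \leq j} \in W_n\ .
    \]
    This commutes with reindexing, and it equals $1$ for $\epsilon \equiv 0$ and $w$ for $\epsilon \equiv 1$.
\end{proof}

Let $W_n^0 \cong H^{\binom{n}{2}}$ be the subgroup of $W_n$ defined by $w_{0j} = 1$ for all $j$.

\begin{lemma} \label{lem:strict}
    The map $W_n^0 \times N_nG \to N_n^D\cG$, $(w,y) \mapsto w \cdot y$, is a homeomorphism.
\end{lemma}

\begin{proof}
    For $x = (\alpha,u)$ define $w(x) \in W_n^0$ by $w(x)_{jk} = \alpha_{0j}^{-1}(u_{0jk})$. The simplex $w(x)^{-1} \cdot x = (\alpha',u')$ has $u'_{0jk} = 1$ for all $j \leq k$. The second equation in \eqref{eqn:simplex} with $i = 0$ then reads $\alpha'_{0j}(u'_{jkl}) = 1$, so this simplex is strict. If $x = v \cdot y$ with $v \in W_n^0$ and $y$ strict, then $u_{0jk} = \alpha_{0j}(v_{jk})$, so $w(x) = v$. Thus $x \mapsto (w(x), w(x)^{-1} \cdot x)$ is a continuous inverse.
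\end{proof}

\subsection{The homotopy type of $B^D\cG_A$ and $B^\otimes\cG_A$}
The next two propositions deal with $\iota$ and $\Phi$, respectively.

\begin{prop} \label{prop:contractible}
    If $H$ is contractible, then $\cB G \to B^D\cG$ is a weak equivalence. If $H$ is also well-pointed, then so is $\cB G \to B^\otimes\cG$.
\end{prop}

\begin{proof}
    By Lemma~\ref{lem:strict} the inclusion $N_nG \to N_n^D\cG \cong H^{\binom{n}{2}} \times N_nG$ is a homotopy equivalence. So is $G \to N_m\cG_\otimes \cong G \times H^m$. Apply (R1), and in the second case Lemma~\ref{lem:monoidal}.
\end{proof}

\begin{prop} \label{prop:full}
    Let $\cG' = (H' \to G')$ be a full crossed submodule of $\cG$. Suppose that for every $p \geq 0$ and $\beta \in S_pG$ there is $w \in S_pH$ with $\partial(w)\beta \in S_pG'$. Then $B^D\cG' \to B^D\cG$ is a weak equivalence. If $H$ and $H'$ are well-pointed, then so is $B^\otimes\cG' \to B^\otimes\cG$.
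\end{prop}

\begin{proof}
    By Lemma~\ref{lem:monoidal} it suffices to show that the inclusions $N_\ast^D\cG' \to N_\ast^D\cG$ and $N_\ast\cG'_\otimes \to N_\ast\cG_\otimes$ induce weak equivalences of fat realisations.

    Suppose first that $\cG$ is discrete. Choose a function $c \colon G \to H$ with $\partial(c(\beta))\beta \in G'$ for all $\beta \in G$ and $c = 1$ on $G'$. Then $(\alpha,u) \mapsto (c(\alpha_{ij}))_{i \leq j}$ is a simplicial map $N_\ast^D\cG \to W_\ast$. By Lemma~\ref{lem:pert},
    \[
        r(\alpha,u) = (c(\alpha_{ij}))_{i \leq j} \cdot (\alpha,u)
    \]
    is simplicially homotopic to the identity of $N_\ast^D\cG$. The simplex $r(\alpha,u) = (\alpha',u')$ has all $\alpha'_{ij}$ in $G'$, and hence all $u'_{ijk}$ in $\partial^{-1}(G') = H'$ by \eqref{eqn:simplex}. So $r$ is a retraction onto $N_\ast^D\cG'$, and the first inclusion is a homotopy equivalence by (R3). The same holds for the second, because $\cG'_\otimes \to \cG_\otimes$ is fully faithful and essentially surjective.

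    In general, pointwise operations make $S_p\cG = (S_pH \to S_pG)$ a discrete crossed module with full crossed submodule $S_p\cG'$. By hypothesis the previous paragraph applies to this pair. Since
    \[
        S_pN^D_\ast\cG = N_\ast^D(S_p\cG) \quad \text{and} \quad S_pN_\ast\cG_\otimes = N_\ast(S_p\cG)_\otimes\ ,
    \]
    and likewise for $\cG'$, Lemma~\ref{lem:singular} completes the proof.
\end{proof}

Note that Lemma~\ref{lem:singular} is applied to the inclusions and not to the retractions. The functions $c$ may therefore be chosen independently for each $p$, which is why no fibration is needed.

\begin{theorem} \label{thm:main}
    Let $A$ be a unital $C^*$-algebra. The four maps
    \begin{gather*}
        B^D\cG_A \xrightarrow{B^D\Phi} B^D\cG_A^0 \xleftarrow{B^D\iota} \cB\Aut_0(A^s)\ ,\\
        B^\otimes\cG_A \xrightarrow{B^\otimes\Phi} B^\otimes\cG_A^0 \xleftarrow{B^\otimes\iota} \cB\Aut_0(A^s)
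    \end{gather*}
    are weak homotopy equivalences. In particular \eqref{eqn:main} holds, and
    \[
        \sigma = (B^D\iota)_*^{-1} \circ (B^D\Phi)_* \colon [X, B^D\cG_A] \to [X, \cB\Aut_0(A^s)]
    \]
    is a bijection of pointed sets, natural in the CW-complex $X$. For $X = B\Gamma$ it is natural in the discrete group $\Gamma$.
\end{theorem}

\begin{proof}
    By Lemmas~\ref{lem:unitary} and~\ref{lem:stab}, Proposition~\ref{prop:contractible} applies to $\iota$ and Proposition~\ref{prop:full} applies to $\Phi$. A weak equivalence induces a natural bijection on homotopy classes of maps out of CW-complexes, and it takes constant maps to constant maps.
\end{proof}

\subsection{Cocycle actions and strongly self-absorbing $C^*$-algebras}
A \emph{cocycle} on a discrete group $\Gamma$ with values in $\cG$ is a pair $a = (\alpha,u)$ satisfying \eqref{eqn:cocycle} with $\partial$ in place of $\Ad$. The set $H^1(\Gamma,\cG)$ consists of cocycles modulo the perturbations \eqref{eqn:intro_pert} and the conjugations $(\alpha,u) \mapsto (\gamma\alpha\gamma^{-1},\gamma(u))$ by $\gamma \in G$. As usual, we may restrict to normalised cocycles and perturbations, for which $\alpha_1$, $u_{1,g}$, $u_{g,1}$ and $w_1$ are trivial. A cocycle then gives a simplicial map
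\[
    \theta_a \colon N_\ast\Gamma \to N_\ast^D\cG \quad, \quad (g_{ij}) \mapsto (\alpha_{g_{ij}}, u_{g_{ij},g_{jk}})\ .
\]
Perturbing $a$ by $w$ does not change the homotopy class of $\theta_a$, by Lemma~\ref{lem:pert} applied to $c \colon (g_{ij}) \mapsto (w_{g_{ij}})$. Neither does conjugation by $\gamma$, which is homotopic to the identity of $N_\ast^D\cG$ through
\[
    ((\alpha,u),\epsilon) \mapsto \big(\gamma^{\epsilon(i)}\alpha_{ij}\gamma^{-\epsilon(j)},\ \gamma^{\epsilon(i)}(u_{ijk})\big)\ .
\]
We obtain the natural transformation $\theta \colon H^1(\Gamma,\cG) \to [B\Gamma,B^D\cG]$ of \cite{GIP}.

Now let $\Gamma$ be countable and let $a = (\alpha,u)$ be a cocycle action on $A$. Identify $\bK$ with $\bK(\ell^2\Gamma) \otimes \bK$, and let $E_{g,h}$ be the matrix units of the first factor. By \eqref{eqn:cocycle} the Packer--Raeburn unitaries $w_g = \sum_{k \in \Gamma} u_{g,k}^* \otimes E_{gk,k} \otimes 1$ perturb $\Phi(a)$ to a cocycle of the form $\iota(\beta)$, where $\beta \colon \Gamma \to \Aut_0(A^s)$ is a homomorphism. For any such $\beta$, naturality of $\theta$ gives $(B^D\Phi)_*\theta[a] = (B^D\iota)_*[\cB\beta]$, that is,
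\begin{equation} \label{eqn:PR}
    \sigma(\theta[a]) = [\cB\beta]\ .
\end{equation}

Suppose that $A$ is strongly self-absorbing. Fix isomorphisms $\varphi \colon A \otimes A \to A$ and $\kappa \colon \bK \otimes \bK \to \bK$ with $\kappa(e \otimes e) = e$, where $1 \otimes e = e_{11}$. Let $\psi \colon A^s \otimes A^s \to A^s$ be $\varphi \otimes \kappa$ preceded by the flip of the middle factors. Taking tensor products of unitaries and of automorphisms, and transporting them along $\varphi$ or $\psi$, defines a morphism $\mu \colon \cG \times \cG \to \cG$ for each of the three crossed modules in \eqref{eqn:zigzag}. It induces a product on $H^1(\Gamma,\cG)$. It also induces one on $[X,B^D\cG]$ for every CW-complex $X$, because fat realisation preserves products up to weak equivalence \cite[Theorem 7.2]{ERW}.

Let $H^1_{ff}(\Gamma,\cG_A)$ be the subset of classes of outer cocycle actions, i.e.\ those for which $\alpha_g$ is not inner when $g \neq 1$. We quote two results, in the form in which they are used in \cite[Section 4.2]{GIP}.
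\begin{enumerate}[(i)]
    \item The tensor product makes $\cB\Aut_0(A^s)$ an infinite loop space. In particular $[X,\cB\Aut_0(A^s)]$ is an abelian group \cite[Corollary 3.9]{DP}.
    \item If $A$ is moreover a Kirchberg algebra, and $\Gamma$ is countable, amenable and torsion-free with a finite CW-model for $B\Gamma$, then $[a] \mapsto [\cB\beta]$ is a bijection from the semigroup $H^1_{ff}(\Gamma,\cG_A)$ onto $[B\Gamma,\cB\Aut_0(A^s)]$ \cite[Section 4.2 and Corollary 4.6]{Izumi}.
\end{enumerate}

\begin{corollary}
    Let $A$ be strongly self-absorbing. Then $[B\Gamma,B^D\cG_A]$ is an abelian group for every discrete group $\Gamma$. Under the hypotheses of \textup{(ii)},
    \[
        \theta \colon H^1_{ff}(\Gamma,\cG_A) \to [B\Gamma,B^D\cG_A]
    \]
    is a group isomorphism.
\end{corollary}

\begin{proof}
    By the choice of $\psi$, both $\Phi$ and $\iota$ commute with $\mu$. So the bijection $\sigma$ preserves products, and the first claim follows from (i). Naturality of $\theta$ with respect to $\mu$ and the two projections $\cG_A \times \cG_A \to \cG_A$ shows that $\theta$ preserves products. By \eqref{eqn:PR} and (ii) it is bijective on $H^1_{ff}(\Gamma,\cG_A)$.
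\end{proof}

\appendix

\section{The comparison of $B^D\cG$ and $B^\otimes\cG$} \label{appendix}
The zig-zag below is the one used in \cite[Appendix A]{GIP}, following \cite{BC}. Once its middle term is described by action groupoids, Lemmas~\ref{lem:pert} and~\ref{lem:strict} supply all the homotopies.

\begin{theorem}
    For topological crossed modules $\cG = (H \to G)$ with $H$ well-pointed there is a natural zig-zag of weak equivalences between $B^D\cG$ and $B^\otimes\cG$.
\end{theorem}

\begin{proof}
    Let $\cF_n$ be the action groupoid of $W_n$ on $N_n^D\cG$, and let $\cF_n^{\mathrm{str}}$ be its full subgroupoid on the strict simplices. By \eqref{eqn:pert}, an element $w \in W_n$ carries a strict simplex $(\alpha,1)$ to a strict simplex if and only if
    \[
        (\alpha_{ik},w_{ik}) = (\alpha_{ij},w_{ij}) \otimes (\alpha_{jk},w_{jk}) \qquad \text{for all } i \leq j \leq k\ .
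    \]
    So $N_m\cF_\ast^{\mathrm{str}}$ is the nerve of the group $N_m\cG_\otimes$. Taking fat realisations in both directions, we get natural maps
    \[
        B^D\cG \longrightarrow \fat{N_\ast\cF_\ast} \longleftarrow \fat{N_\ast\cF_\ast^{\mathrm{str}}} \longrightarrow B^\otimes\cG\ .
    \]
    The first is the inclusion of the objects, and the last passes to the thin realisation in $m$. By (R1) and (R2) we may check each of them with one index fixed.

    For fixed $m$ we have $N_m\cF_\ast \cong N_\ast^D\cG \times (W_\ast)^m$. The inclusion of $N_\ast^D\cG$ as the chains of identities is therefore a simplicial homotopy equivalence, by Lemma~\ref{lem:pert}. Hence $B^D\cG \times \fat{\mathrm{pt}} \to \fat{N_\ast\cF_\ast}$ is a weak equivalence. The fat realisation $\fat{\mathrm{pt}}$ of a point is contractible by (R4), which settles the first map.

    For fixed $n$, the arrows $x \to w(x)^{-1} \cdot x$ from Lemma~\ref{lem:strict} depend continuously on $x$, end in $\cF_n^{\mathrm{str}}$, and are identities for strict $x$. Conjugation by them is a continuous retraction $\cF_n \to \cF_n^{\mathrm{str}}$ that is naturally isomorphic to the identity. By (R3) this settles the second map.

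    For fixed $n$, the third map is $\fat{(N_\ast\cG_\otimes)^n} \to \thin{(N_\ast\cG_\otimes)^n} \cong \thin{N_\ast\cG_\otimes}^n$. It is a homotopy equivalence by (R4), because $H$ is well-pointed.
\end{proof}

\begin{remark}
    For $H = 1$ this zig-zag composes to the identity of $\cB G$. By naturality, the bijection $\sigma$ of Theorem~\ref{thm:main} therefore agrees with the one that \cite{GIP} obtains by passing through $B^\otimes\cG_A$.
\end{remark}

\end{document}
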